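\documentclass{amsart}
\usepackage{amssymb}

\title[Finite spin groups and free loop spaces]
{Cohomology of finite spin groups and free loop spaces
via the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Loop}{\mathcal{L}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\begin{abstract}
We give a short proof of Kameko's theorem that, for $n\geq 3$ and $q$ odd,
the finite group $\spin_n(\F_q)$ and the free loop space of $B\spin(n)$ have
the same mod $2$ Betti numbers. The finite group here is the spin group of a
sum of squares. It is split unless $n\equiv 2$ and $q\equiv 3 \pmod 4$.
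For the split group in that case, we show that the statement holds if
$n=6,10$ and is false if $n\geq 14$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare a finite spin group with a free loop space by
pulling both back to the classifying space of one finite $2$-group, over which
their cohomologies agree. This gives a short proof of the following theorem of
Kameko \cite[Theorem~1.1]{kameko}. We write $\Loop X$ for the free loop space
of $X$, and $\spin_n(\F_q)$ for the spin group of the form
$x_1^2+\cdots+x_n^2$ over $\F_q$.

\begin{theorem}\label{theorem:main}
For every $n\geq 3$ and every odd prime power $q$, there is an isomorphism of
graded $\Z/2$-modules
\[
H^*(B\spin_n(\F_q);\Z/2)\cong H^*(\Loop B\spin(n);\Z/2).
\]
\end{theorem}

The choice of the form needs a comment. The group $\spin_n(\F_q)$ is the split
Chevalley group $\spin_n^+(\F_q)$, except when $n\equiv 2$ and
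$q\equiv 3\pmod 4$. The two groups are not distinguished in \cite{kameko}.
The definition given there is that of the split group. The proof, however,
requires the group of diagonal sign changes in $SO(n)$ to have its whole Weyl
group $S_n$ realized over $\F_q$. This makes all the coefficients of the
diagonalized form equal up to squares, so the proof is about the sum of
squares. To cover both readings, we settle the remaining case too. It turns
out that, read for split groups, the statement needs a correction.

\begin{theorem}\label{theorem:split}
Suppose that $n\geq 6$, $n\equiv 2\pmod 4$ and $q\equiv 3\pmod 4$. Then the
graded $\Z/2$-modules $H^*(B\spin_n^+(\F_q);\Z/2)$ and
$H^*(\Loop B\spin(n);\Z/2)$ are isomorphic if and only if $n=6$ or $n=10$.
\end{theorem}

Next, we recall earlier work. Tezuka \cite{tezuka} conjectured that a finite
Chevalley group over $\F_q$ and the free loop space of the corresponding
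classifying space have isomorphic mod $\ell$ cohomology rings when $q-1$ is
divisible by $\ell$, or by $4$ if $\ell=2$. Theorem~\ref{theorem:main}
contains the additive form of this conjecture for spin groups at $\ell=2$, and
Theorem~\ref{theorem:split} lies outside its range. Computations for
$n\leq 10$ are due to Kaji \cite{kaji}, Kleinerman \cite{kleinerman} and
Kuribayashi, Mimura and Nishimoto \cite{kmn}. For general $n$, Kameko replaces
the finite group by a homotopy fixed point space, using \'etale homotopy theory
\cite{friedlander}. He treats $SO(n)$ by the invariant theory of $S_n$, and
then passes to $\spin(n)$ through Eilenberg--Moore spectral sequences and Gysin
sequences. Grodal and Lahtinen build on his argument to obtain a more
structured isomorphism \cite[Theorem~B, Proposition~7.4]{gl}. Their
proposition is stated for all odd $q$, so the negative cases of
Theorem~\ref{theorem:split} have to be excluded from it as well.

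Our proof uses none of these steps. Let $D\subset\spin(n)$ be the inverse image
of the diagonal matrices in $SO(n)$, and let $f$ be the Poincar\'e polynomial
of the real flag manifold $\spin(n)/D$. We show that each of the two Poincar\'e
series in Theorem~\ref{theorem:main}, multiplied by $f$, is the Poincar\'e
series of the $D$-equivariant cohomology of $\spin(n)$ under conjugation. Then
we cancel $f$. The only facts we need from algebraic geometry, beyond the
formalism of \'etale cohomology, are Lang's theorem and the independence of the
cohomology of a reductive group from the characteristic. Both already underlie
the result quoted from \cite{friedlander} in the earlier proof.

The idea of pulling both sides back to a finite subgroup is Kameko's, and the
pull-back to $BD$ appears in his closing conjecture \cite[\S6]{kameko}. What we
add is that this pull-back yields the theorem at once, with no need to compare
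images. The group $D$ comes from Quillen's computation of $H^*(B\spin(n))$
\cite{quillen-spin}. Descent from a flag bundle \cite[\S6]{quillen-spectrum}
and the use of Lang's map in group cohomology \cite{quillen-icm} also go back
to Quillen; for the latter, see also \cite{kmt}.

The paper is arranged as follows. In \S2, we fix notation and recall standard
facts on equivariant cohomology. In \S3, we prove Theorem~\ref{theorem:main}.
The later sections concern Theorem~\ref{theorem:split} only. In \S4, we deduce
it from two propositions, which are proved in \S5 and \S6.

\section{Equivariant cohomology}

All cohomology has coefficients in $\Z/2$, and the cohomology of a scheme is
\'etale cohomology. We write $P(X)$, $P(\Pi)$ and $P_\Pi(X)$ for the
Poincar\'e series of $H^*(X)$, $H^*(\Pi)=H^*(B\Pi)$ and $H^*_\Pi(X)$, where
$\Pi$ is a finite group acting on $X$. We use $P_\Pi(X)$ for compact Lie groups
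too.

Let $G$ be the spin group scheme of $x_1^2+\cdots+x_n^2$ over $\Z[1/2]$. It
lies in the Clifford algebra on anticommuting generators $e_1,\dots,e_n$ with
$e_i^2=-1$. Put $K=G(\mathbb{R})=\spin(n)$ and $k=\overline{\F}_q$. For
$I\subset\{1,\dots,n\}$, let $e_I$ be the ordered product of the $e_i$ with
$i\in I$. Then
\[
D=\{\pm e_I \mid |I| \text{ is even}\}\subset G(\Z[1/2]).
\]
In particular, $D$ is a subgroup of both $K$ and $G(\F_q)$. A superscript
$\ad$ indicates the conjugation action. We use the following known results.

\begin{itemize}
\item[(a)] For a compact Lie group $L$, there is a homotopy equivalence
$\Loop BL\simeq EL\times_L L^{\ad}$ over $BL$ \cite[Lemma~9.1]{kss}.

\item[(b)] The cohomology ring of $O(n)/O(1)^n$ is generated by the first
Stiefel--Whitney classes of the tautological line bundles \cite{borel}.

\item[(c)] Let $F$ be the Frobenius endomorphism of $G_k$ for an
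$\F_q$-structure, and let $\Gamma$ be its group of fixed points. Then
$g\mapsto gF(g)^{-1}$ induces an isomorphism $G_k/\Gamma\cong G_k$
\cite{lang}.

\item[(d)] Let $W$ be the ring of Witt vectors of $k$, embedded in $\C$. Then
the maps $H^*(G_k)\leftarrow H^*(G_W)\to H^*(G_\C)$ are isomorphisms
\cite{fp}. (This is smooth and proper base change for the flag variety $G/B$,
over which $G$ is an iterated bundle of tori and affine spaces.)
\end{itemize}

For a finite group $\Pi$ acting on a scheme $X$, the ring $H^*_\Pi(X)$ is the
cohomology of the quotient stack $[X/\Pi]$; see \cite{iz}. It is an
$H^*(\Pi)$-algebra. As in topology, a normal subgroup $N$ gives a natural
multiplicative spectral sequence
\begin{equation}\label{eq:hs}
H^*(\Pi/N;H^*_N(X))\Longrightarrow H^*_\Pi(X),
\end{equation}
and $H^*_\Pi(X)=H^*_{\Pi/N}(X/N)$ if $N$ acts freely.

\begin{proposition}\label{proposition:comparison}
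Let $D$ act on $G$ by $d\cdot g=d\,g\,\rho(d)^{-1}$, where $\rho:D\to D$ is a
homomorphism. Then $H^*_D(G_k)\cong H^*_D(K)$ as $H^*(D)$-algebras.
\end{proposition}

\begin{proof}
The maps $G_k\to G_W\leftarrow G_\C$, the comparison map from the classical to
the \'etale topology of $G_\C$, and the inclusion $K\to G(\C)$ are
$D$-equivariant. They induce isomorphisms in cohomology, by (d), by Artin's
comparison theorem, and because $K$ is a maximal compact subgroup. Now apply
\eqref{eq:hs} with $N$ trivial.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

The space $K/D$ is the flag manifold $O(n)/O(1)^n$, and its tautological line
bundles are associated with characters of $D$. So (b) shows that
\begin{equation}\label{eq:onto}
H^*(D)\longrightarrow H^*(K/D)\quad\text{is surjective.}
\end{equation}
Put $f=P(K/D)$.

First, we consider the free loop space. For a compact $K$-manifold $X$, the map
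$EK\times_DX\to EK\times_KX$ is a bundle with fibre $K/D$. Its total space maps
to $BD$, so by \eqref{eq:onto} the restriction to the fibre is surjective. The
Leray--Hirsch theorem gives
\begin{equation}\label{eq:top}
P_D(X)=f\cdot P_K(X).
\end{equation}
By (a), it follows that $P_D(K^{\ad})=f\cdot P(\Loop BK)$.

Next, we consider the finite group $\Gamma=G(\F_q)$. Let $D\times\Gamma$ act on
$G_k$ by $(d,\gamma)\cdot g=dg\gamma^{-1}$. For the action of $D$ by left
translation, Proposition~\ref{proposition:comparison} gives
$H^*_D(G_k)\cong H^*(D\backslash K)\cong H^*(K/D)$. Hence, by \eqref{eq:onto},
the composition
\[
H^*(D)\longrightarrow H^*_{D\times\Gamma}(G_k)\longrightarrow H^*_D(G_k)
\]
is surjective, and so is the second map. Therefore $\Gamma$ acts trivially on
$H^*_D(G_k)$, and the spectral sequence \eqref{eq:hs} for
$D\subset D\times\Gamma$ has $E_2=H^*(\Gamma)\otimes H^*_D(G_k)$, with both
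factors consisting of permanent cycles. Thus
\begin{equation}\label{eq:alg}
P_{D\times\Gamma}(G_k)=f\cdot P(\Gamma).
\end{equation}

Finally, we compare the two. Since the Frobenius map $F$ fixes $D$ pointwise,
we have $dg\,F(dg)^{-1}=d\,(gF(g)^{-1})\,d^{-1}$ for $d\in D$. So (c) is a
$D$-equivariant isomorphism $G_k/\Gamma\cong G_k^{\ad}$. With
Proposition~\ref{proposition:comparison}, we obtain
\[
H^*_{D\times\Gamma}(G_k)\cong H^*_D(G_k/\Gamma)\cong H^*_D(G_k^{\ad})
\cong H^*_D(K^{\ad}).
\]
Hence $f\cdot P(\Gamma)=f\cdot P(\Loop BK)$ in $\Z[[t]]$, and so
$P(\Gamma)=P(\Loop BK)$. This proves Theorem~\ref{theorem:main}. \qed

\section{Proof of Theorem~\ref{theorem:split}}

From now on, $n=2m$ with $m\geq 3$ odd, and $q\equiv 3\pmod 4$. Let $K_0=K$ and
$K_1=Ke_1$ be the two components of the pin group. The groups $K$ and $D$ act
on them by conjugation.

\begin{proposition}\label{proposition:large}
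If $n\geq 14$, then $P_D(K_1)\neq P_D(K_0)$.
\end{proposition}

\begin{proposition}\label{proposition:small}
If $n=6$ or $n=10$, then $P_K(K_1)=P_K(K_0)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:split} assuming these propositions]
Let $\theta$ be the automorphism of $G$ given by conjugation by $e_1$. It is
induced by the reflection in the first coordinate. Since $F$ changes the sign
of $\sqrt{-1}$, the map $F'=\theta F$ is the Frobenius map for the form with
basis $\sqrt{-1}\,e_1,e_2,\dots,e_n$, that is, for
$-x_1^2+x_2^2+\cdots+x_n^2$. This form has determinant $-1=(-1)^m$, so it is
split. Thus the group of fixed points of $F'$ is $\Gamma'=\spin_n^+(\F_q)$.

The proof of \eqref{eq:alg} applies to $\Gamma'$ without change. The map
$g\mapsto gF'(g)^{-1}$ turns left translation by $d\in D$ into
$x\mapsto dx\theta(d)^{-1}$, and $x\mapsto xe_1$ identifies $K$, with this
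action, with $K_1$. So (c), Proposition~\ref{proposition:comparison} and
\eqref{eq:top} give
\[
f\cdot P(\Gamma')=P_D(K_1)=f\cdot P_K(K_1).
\]
We also have $f\cdot P(\Loop BK)=P_D(K_0)=f\cdot P_K(K_0)$. The theorem now
follows from the two propositions.
\end{proof}

\section{Proof of Proposition~\ref{proposition:large}}

We compare the leading terms of the two series at $t=1$. Let a finite group
$\Pi$ act smoothly on a compact manifold $X$, and let $r$ be the largest rank
of an elementary abelian $2$-subgroup having a fixed point. Consider the pairs
$(E,c)$, where $E$ is an elementary abelian $2$-subgroup of rank $r$ and $c$ is
a component of $X^E$. Let $Z(E,c)$ be the stabilizer of $c$ in the centralizer
of $E$. The degree formula of Blumstein and Duflot \cite[formula~(1)]{bd}
states that
\begin{equation}\label{eq:degree}
|\Pi|\lim_{t\to1}(1-t)^rP_\Pi(X)
=\sum_{(E,c)}|Z(E,c)|\lim_{t\to1}(1-t)^rP_{Z(E,c)}(c).
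\end{equation}
We have written their sum over conjugacy classes of pairs as a sum over all
pairs.

First, we describe the elementary abelian subgroups of $D$. Identify subsets of
$\{1,\dots,n\}$ with vectors in $\F_2^n$. For $|I|$ even, we have
\[
e_I^2=(-1)^{|I|/2},\qquad e_Ie_J=(-1)^{|I\cap J|}e_Je_I.
\]
So the maximal elementary abelian subgroups of $D$ are the groups
$E=\{\pm e_I\mid I\in C\}$, where $C\subset\F_2^n$ is a maximal doubly even
code. Here, doubly even means that $C$ is a subspace all of whose weights are
divisible by $4$.

Let $\mathbf 1$ be the vector of weight $n$. If $I\in C^\perp$ has even weight,
then one of $I$ and $I+\mathbf 1$ has weight divisible by $4$, and so lies in
$C$ by maximality. Hence $C\oplus\langle\mathbf 1\rangle$ is its own orthogonal
complement, and $\dim C=m-1$. It follows that $E$ has rank $m$ and that its
centralizer in $D$ is
\[
\hat E=E\langle z\rangle\cong\Z/4\times(\Z/2)^{m-1},\qquad z=e_1\cdots e_n.
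\]
In particular, $P(E)=P(\hat E)=(1-t)^{-m}$. Moreover, $C^\perp$ has dimension
$m+1$, so it contains a vector $J$ of odd weight. Then $x\mapsto xe_J$ is a
homeomorphism $K_0^E\to K_1^E$. These spaces are not empty, so $r=m$ for both
$K_0$ and $K_1$.

Next, we estimate the terms of \eqref{eq:degree} for $\Pi=D$. Write
$b(Y)=\dim H^*(Y)$. The element $z$ is central in $K$, so $\hat E$ acts
trivially on $K_0^E$. For $X=K_0$, the pairs with first entry $E$ therefore
contribute exactly $|\hat E|\,b(K_0^E)$.

For $X=K_1$, the group $Z=Z(E,c)$ is $E$ or $\hat E$. As $Z$ is a $2$-group,
the composition factors of the $Z$-module $H^*(c)$ are trivial. The Serre
spectral sequence then gives $P_Z(c)\leq P(c)(1-t)^{-m}$ coefficientwise, and
$(E,c)$ contributes at most $|Z|\,b(c)$. So the pairs with first entry $E$
contribute at most
\[
|\hat E|\,b(K_1^E)=|\hat E|\,b(K_0^E).
\]
The inequality is strict if $z$ moves some component of $K_1^E$. Since
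$zxz^{-1}=-x$ on $K_1$, this happens whenever $K_1^E$ is finite. Thus it
suffices to find one $E$ for which $K_1^E$ is finite.

Call a code \emph{separating} if the coordinate functions on it are nonzero and
pairwise distinct. If $C$ is separating, the centralizer in $O(n)$ of the image
of $E$ consists of diagonal matrices, and so $K_1^E$ is finite. A code that
contains a separating code is separating. So it remains to give a separating
doubly even code of length $n$. We use the following classical codes; see
\cite{pless}.
\begin{itemize}
\item In length $7$, take the code whose generator matrix has the nonzero
vectors of $\F_2^3$ as columns. Its weights are $0$ and $4$.
\item In length $8$, take the columns $(1,v)$ with $v\in\F_2^3$. The weights
are $0$, $4$ and $8$.
\item In length $18$, divide the coordinates into three blocks of six. Take the
words $111100$ and $001111$ in each block, and the two words
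\[
101010\;110000\;011010,\qquad 011010\;101010\;110000.
\]
These eight words are pairwise orthogonal and have weight $4$ or $8$. The first
six distinguish the nine consecutive pairs of coordinates, and the last two
distinguish the coordinates within each pair.
\end{itemize}
Direct sums of these codes are separating and doubly even, and they give all
the lengths $14+8j$ and $18+8j$ with $j\geq0$. This proves
Proposition~\ref{proposition:large}. \qed

\section{Proof of Proposition~\ref{proposition:small}}

Here we use a Gysin sequence, as in \cite[\S4]{kameko}, and the description of
the cohomology of free loop spaces in \cite{kk,kmn}. For $\epsilon=0,1$, let
$O_\epsilon$ be the component of $O(n)$ of determinant $(-1)^\epsilon$. Put
$R=H^*(BK)$ and $M_\epsilon=H^*_K(O_\epsilon^{\ad})$.

First, we give a presentation of $M_\epsilon$. The evaluation map
$S^1\times\Loop BO(n)\to BO(n)$ defines a derivation
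$\sigma:H^*(BO(n))\to H^{*-1}(\Loop BO(n))$ which commutes with the Steenrod
squares. By (a), we have a map $EK\times_KO_\epsilon\to\Loop BO(n)$. Let
$s_i\in M_\epsilon^{i-1}$ be the pull-back of $\sigma(w_i)$. Then
$s_1=\epsilon$, and $s_i=w_i=0$ for $i>n$.

On the fibre $O_\epsilon\subset O(n)\simeq\Omega BO(n)$, the class $s_i$ is the
cohomology suspension of $w_i$. The square-free monomials in the suspensions of
$w_2,\dots,w_n$ form a basis of $H^*(O_0)$ \cite{borel}. The same holds for
$H^*(O_1)$, by translation, since suspensions are primitive. By the
Leray--Hirsch theorem, $M_\epsilon$ is a free $R$-module on the square-free
monomials in $s_2,\dots,s_n$. Applying $\sigma$ to the Wu formula
$\sq^{i-1}w_i=\sum_{j=0}^{i-1}w_jw_{2i-1-j}$, we get
\[
s_i^2=\sum_{j=1}^{2i-1}s_jw_{2i-1-j}\qquad(2\leq i\leq n).\tag{$r_i$}
\]
These relations reduce every polynomial in $s_2,\dots,s_n$ to a combination of
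square-free monomials, so they present the $R$-algebra $M_\epsilon$. In $R$ we
have $w_1=w_2=0$, and the Wu formula for $i=2,3,5,9$ gives
\[
w_3=w_5=w_9=w_7w_{10}=0.
\]

The double cover $K_\epsilon\to O_\epsilon$ is $K$-equivariant and nontrivial.
Its Euler class is therefore $s_2$, the only nonzero element of $M_\epsilon^1$.
By the Gysin sequence, $P_K(K_\epsilon)$ is determined by the Poincar\'e series
of $M_\epsilon$ and of $M_\epsilon/(s_2)$. The first does not depend on
$\epsilon$. We show that the second does not either.

Modulo $s_2$, the relations $(r_2)$, $(r_3)$, $(r_5)$ are equivalent to
\[
s_3=0,\qquad s_5=\epsilon w_4,\qquad s_9=\epsilon w_8.
\]
We shall use that a polynomial ring over $R$, modulo one relation
$s^2=(\text{polynomial of degree}\leq1)$ for each variable $s$, is free over
$R$ on the square-free monomials. This holds because the leading terms are
monic and pairwise coprime.

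For $n=6$, the equation for $s_9$ is vacuous, and only $(r_4)$ and $(r_6)$
remain. So $M_\epsilon/(s_2)$ is free on $1,s_4,s_6,s_4s_6$ for both values of
$\epsilon$.

For $n=10$, let $N$ be the quotient of $R[s_4,s_6,s_7,s_8,s_{10}]$ by $(r_4)$,
$(r_6)$, $(r_7)$, $(r_8)$, $(r_{10})$, after the above substitutions. It is
free on the square-free monomials. The remaining relation $(r_9)$ says that
\[
M_\epsilon/(s_2)=N/uN,\qquad u=w_{10}s_7+w_7s_{10}.
\]
In $N$, the relations $(r_7)$ and $(r_{10})$ read $s_7^2=w_6s_7+w_7s_6$ and
$s_{10}^2=\epsilon w_8w_{10}$. Since $w_7w_{10}=0$, we find
\[
us_7=w_6w_{10}s_7+w_7s_7s_{10},\qquad
us_{10}=w_{10}s_7s_{10},\qquad
us_7s_{10}=w_6w_{10}s_7s_{10}.
\]
So multiplication by $u$ preserves the free $R$-module $N'$ on
$1,s_7,s_{10},s_7s_{10}$, and its matrix does not involve $\epsilon$. The
module $N$ is the direct sum of the $N'\mu$, where $\mu$ runs over the
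square-free monomials in $s_4,s_6,s_8$. Hence the Poincar\'e series of $N/uN$
is $(1+t^3)(1+t^5)(1+t^7)$ times that of $N'/uN'$, and is independent of
$\epsilon$. This proves Proposition~\ref{proposition:small}, and with it
Theorem~\ref{theorem:split}. \qed

\begin{thebibliography}{99}

\bibitem{bd}
M. Blumstein and J. Duflot, A degree formula for equivariant cohomology rings,
arXiv:2202.07095.

\bibitem{borel}
A. Borel, La cohomologie mod $2$ de certains espaces homog\`enes, Comment.
Math. Helv. {\bf 27} (1953), 165--197.

\bibitem{friedlander}
E. M. Friedlander, {\it \'Etale homotopy of simplicial schemes}, Ann. of Math.
Stud. 104, Princeton Univ. Press, 1982.

\bibitem{fp}
E. M. Friedlander and B. Parshall, \'Etale cohomology of reductive groups, in
{\it Algebraic $K$-theory, Evanston 1980}, Lecture Notes in Math. 854,
Springer, 1981, 127--140.

\bibitem{gl}
J. Grodal and A. Lahtinen, String topology of finite groups of Lie type,
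arXiv:2003.07852.

\bibitem{iz}
L. Illusie and W. Zheng, Quotient stacks and equivariant \'etale cohomology
algebras: Quillen's theory revisited, J. Algebraic Geom. {\bf 25} (2016),
289--400.

\bibitem{kaji}
S. Kaji, Mod $2$ cohomology of $2$-local finite groups of low rank,
arXiv:0710.5926.

\bibitem{kameko}
M. Kameko, Cohomology of classifying spaces of loop groups and finite Chevalley
groups associated with spin groups, arXiv:1402.4594.

\bibitem{kk}
D. Kishimoto and A. Kono, On the cohomology of free and twisted loop spaces,
J. Pure Appl. Algebra {\bf 214} (2010), 646--653.

\bibitem{kss}
J. R. Klein, C. L. Schochet and S. B. Smith, Continuous trace $C^*$-algebras,
gauge groups and rationalization, J. Topol. Anal. {\bf 1} (2009), 261--288.

\bibitem{kleinerman}
S. N. Kleinerman, The cohomology of Chevalley groups of exceptional Lie type,
Mem. Amer. Math. Soc. {\bf 39} (1982), no.~268.

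\bibitem{kmn}
K. Kuribayashi, M. Mimura and T. Nishimoto, Twisted tensor products related to
the cohomology of the classifying spaces of loop groups, Mem. Amer. Math. Soc.
{\bf 180} (2006), no.~849.

\bibitem{kmt}
K. Kuribayashi, M. Mimura and M. Tezuka, On the cohomology of finite Chevalley
groups, RIMS K\^oky\^uroku {\bf 1140} (2000).

\bibitem{lang}
S. Lang, Algebraic groups over finite fields, Amer. J. Math. {\bf 78} (1956),
555--563.

\bibitem{pless}
V. Pless, A classification of self-orthogonal codes over $GF(2)$, Discrete
Math. {\bf 3} (1972), 209--246.

\bibitem{quillen-icm}
D. Quillen, Cohomology of groups, in {\it Actes du Congr\`es International des
Math\'ematiciens (Nice, 1970)}, Tome 2, Gauthier-Villars, 1971, 47--51.

\bibitem{quillen-spin}
D. Quillen, The mod $2$ cohomology rings of extra-special $2$-groups and the
spinor groups, Math. Ann. {\bf 194} (1971), 197--212.

\bibitem{quillen-spectrum}
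D. Quillen, The spectrum of an equivariant cohomology ring I, Ann. of Math. (2)
{\bf 94} (1971), 549--572.

\bibitem{tezuka}
M. Tezuka, On the cohomology of finite Chevalley groups and free loop spaces of
classifying spaces, RIMS K\^oky\^uroku {\bf 1057} (1998), 54--55.

\end{thebibliography}
\end{document}
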